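\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mr}{\mathbb R}
\newcommand{\mc}{\mathbb C}
\newcommand{\mh}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Lieb--Thirring inequalities on the hyperbolic plane]{An elementary proof of the Lieb--Thirring inequalities for complex potentials on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hansmann's Lieb--Thirring type inequalities and eigenvalue bounds for Schr\"odinger operators in $L_p$ of the hyperbolic plane. It needs no determinants, operator ideals, complex interpolation or estimates on zeros of holomorphic functions. For $p\neq2$ it also shows that only finitely many eigenvalues lie outside the spectrum of the Laplacian.
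\end{abstract}

\maketitle

\section{Introduction}

The Lieb--Thirring inequalities \cite{LT} control sums of powers of the eigenvalues of $-\Delta+V$ by an integral of $V$. For complex potentials on $\mr^d$ there are two main routes to such bounds. The first computes sums of eigenvalues as traces over invariant subspaces, see \cite{FLLS,H11}. The second treats the eigenvalues as zeros of a perturbation determinant, see \cite{BGK,DHK}.

On the hyperbolic plane $\mh$ a new parameter appears, because the spectrum of the Laplacian $-\Delta_p$ in $L_p(\mh)$ depends on $p$. By \cite{DST} it equals
\begin{equation}\label{eq:sigma}
\Sigma_p=\{1/4-z^2: z\in\mc,\ |\Re z|\le\gamma_p\},\qquad \gamma_p:=|1/2-1/p|.
\end{equation}
Thus $\Sigma_2=[1/4,\infty)$. For $p\neq2$ the set $\Sigma_p$ is a filled parabola around this half-line, with vertex $1/(pp')=1/4-\gamma_p^2$, where $1/p+1/p'=1$.

Hansmann \cite{H} proved Lieb--Thirring type inequalities for
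\begin{equation}\label{eq:H}
H_p=-\Delta_p+V,\qquad 1<p<\infty,\qquad V\in L_r(\mh),\quad \max(p,p')\le r<\infty,
\end{equation}
with complex $V$. He took the second route. His proof uses $(r,p)$-summing operators and the distribution of their eigenvalues, three complex interpolation arguments, determinants on Banach spaces, Koebe's distortion theorem and the theorem of Borichev, Golinskii and Kupin \cite{BGK}. The purpose of this paper is to prove the same inequalities by the first route, without any of these tools.

We know of no other proof of the results of \cite{H}. Among later works, Chen \cite{Chen} treats individual eigenvalues for complex potentials on hyperbolic spaces of dimension at least three, and Ilyin, Laptev and Weinmann \cite{ILW} prove Lieb--Thirring inequalities on hyperbolic spaces for real potentials.

\section{Main results}

We assume \eqref{eq:H} throughout and abbreviate
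\[
v:=\|V\|_r,\qquad \delta(\lambda):=\dist(\lambda,[1/4,\infty)).
\]
The sequence $(\lambda_j)$ lists the eigenvalues of $H_p$ outside $\Sigma_p$, each repeated according to the dimension of its root space $\bigcup_n\ker(H_p-\lambda)^n$. For a discrete eigenvalue this dimension is the algebraic multiplicity, so the list contains all eigenvalues considered in \cite{H}. The four theorems below are the main results of that paper.

\subsection{Bounds on eigenvalues}
Put $C_0:=(1+\frac\pi2\coth\frac\pi2)/(4\pi)=0.2158\ldots$

\begin{thm}\label{thm:1}
If $p=2$, every eigenvalue $\lambda\notin[1/4,\infty)$ of $H_2$ satisfies
\[
\delta(\lambda)^{r-1}\Big(1+\frac1{2|\lambda-1/4|^{1/2}}\Big)\le 2^{3/2}C_0\,v^r.
\]
\end{thm}

\begin{thm}\label{thm:2}
If $p\neq2$, every eigenvalue $\lambda\notin\Sigma_p$ of $H_p$ satisfies
\[
\Big(\frac{\dist(\lambda,\Sigma_p)}{|\lambda-1/4|^{1/2}}\Big)^{2r-2}
\Big(1+\frac{|\lambda-1/4|^{1/2}}{8\dist(\lambda,\Sigma_p)}\Big)^{2r\gamma_p+1}\le16^{2r-2}C_0\,v^r.
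\]
\end{thm}

\subsection{Lieb--Thirring inequalities}
To shorten the formulas we write
\[
\delta_j:=\delta(\lambda_j),\qquad e_j:=|\lambda_j-1/4|,\qquad b_j:=|\lambda_j-1/(pp')|^{1/2}.
\]

\begin{thm}[$p=2$]\label{thm:3}
Let $\tau\in(0,1)$ and $R:=(2v)^{2r/(2r-3)}$. With a constant $C=C(r,\tau)$,
\begin{align}
\sum_{e_j\le R}\Big(\frac{\delta_j}{e_j^{1/2}}\Big)^{r+\tau}&\le C\,v^{\frac r{2r-3}(r+\tau)}&&\text{if }2\le r\le3-\tau,\tag{ia}\\
\sum_{e_j\le R}\frac{\delta_j^{r+\tau}}{e_j^{3/2}}&\le C\,v^{\frac r{2r-3}(2r-3+2\tau)}&&\text{if }r>3-\tau,\tag{ib}\\
\sum_{e_j>R}\frac{\delta_j^{r+\tau}}{e_j^{(3+3\tau)/2}}&\le C\,v^{\frac r{2r-3}(2r-3-\tau)}&&\text{for all }r\ge2.\tag{ii}
\end{align}
\end{thm}

\begin{thm}[$p\neq2$]\label{thm:4}
Let $\tau\in(0,1)$, $k:=r(2-2\gamma_p)-2$ and $\eta:=(2v)^{r/(k-1)}$. With a constant $C=C(p,r,\tau)$,
\begin{align}
\sum_{b_j\le\eta}\dist(\lambda_j,\Sigma_p)^{k+\tau}&\le C\,v^r\big(v^{\frac r{k-1}}+\gamma_p\big)^{k+1+2\tau},\tag{i}\\
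\sum_{b_j>\eta}\frac{\dist(\lambda_j,\Sigma_p)^{k+\tau}}{(b_j+2\gamma_p)^{k+1+3\tau}}&\le C\,v^r\big(v^{\frac r{k-1}}+\gamma_p\big)^{-\tau}.\tag{ii}
\end{align}
\end{thm}

In \cite{H} the increments $\tau,2\tau,3\tau$ in the exponents of Theorem \ref{thm:4} appear as certain numbers $\varepsilon_1,\varepsilon_2,\varepsilon_3\in(0,4\tau)$.

Our method also shows that for $p\ne2$ the eigenvalues cannot accumulate at $\partial\Sigma_p$, a possibility left open in \cite{H}.

\begin{cor}\label{cor:finite}
If $p\neq2$, then $(\lambda_j)$ has at most $C(r)\,\gamma_p^{2-2r}v^r$ terms.
\end{cor}

\subsection{The method and the plan of the paper}
Root vectors of $H_p$ belonging to points outside $\Sigma_p$ are square integrable (Section \ref{sec:op}), so we can work in $L_2(\mh)$ for every $p$. There we take a Schur basis for finitely many eigenvalues. An inequality for orthonormal functions (Section \ref{sec:est}) and H\"older's inequality then bound their number (Section \ref{sec:count}). Theorems \ref{thm:3} and \ref{thm:4} follow by summing geometric series (Section \ref{sec:LT}). For $p=2$ and $r<5/2$ we also need that small potentials produce no eigenvalues. Theorems \ref{thm:1} and \ref{thm:2} are proved separately in Section \ref{sec:ind}.

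Several of these ideas are borrowed. Traces over invariant subspaces were used for complex potentials by Frank, Laptev, Lieb and Seiringer \cite{FLLS}, and Schur bases by Hansmann \cite{H11}. Lemma \ref{lem:kin} is a kinetic Lieb--Thirring inequality, proved by Rumin's method \cite{Ru}. Lemma \ref{lem:small} is the planar analogue of a theorem of Chen \cite{Chen}, and the weight in its proof comes from Herz's approach to the Kunze--Stein phenomenon \cite{Herz}. Integrating a bound valid away from the half-line to obtain weighted sums goes back to \cite{DHK}, see also \cite{Bo}. Section \ref{sec:ind} follows the Birman--Schwinger argument of \cite{H}, with H\"older's inequality in place of operator interpolation.

\section{The operators}\label{sec:op}

\subsection{The Laplacian}
We write points of $\mh$ as $x=y+it$ with $t>0$. The measure and the distance are given by
\[
d\mu=t^{-2}\,dy\,dt,\qquad \cosh d(x,x')=1+\frac{|x-x'|^2}{2tt'}.
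\]
As usual, $\Delta_p$ is the generator of the heat semigroup on $L_p=L_p(\mh)$. We put $A:=-\Delta_2-1/4\ge0$. Besides \eqref{eq:sigma}, we use three classical facts about the free operator.

(a) \emph{Sobolev embedding.} For $1<p<\infty$ we have $\dom(-\Delta_p)\subset L_p\cap L_\infty$. In particular, $H_p$ is well defined on $\dom(-\Delta_p)$.

(b) \emph{Green's function} \cite{DST}. Let $\lambda=1/4-z^2$ with $\Re z>\gamma_p$. Then $(-\Delta_p-\lambda)^{-1}$ has the integral kernel
\begin{equation}\label{eq:green}
G_\lambda(x,x')=\frac1{2^{3/2}\pi}\int_d^\infty\frac{e^{-az}}{(\cosh a-\cosh d)^{1/2}}\,da,\qquad d=d(x,x'),
\end{equation}
which does not depend on $p$.

(c) \emph{Plancherel's formula} \cite[Chapter 3]{Te}. Let $d\nu(s)=\frac1{4\pi}\tanh(\pi\sqrt s)\,ds$ on $[0,\infty)$. If $\phi\in L_2(\nu)$ is bounded, then $\phi(A)$ has an integral kernel with
\[
\|\phi(A)(x,\cdot)\|_2^2=\int_0^\infty|\phi|^2\,d\nu\qquad\text{for all }x\in\mh.
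\]

\subsection{The Schr\"odinger operator}
Since $r\ge2$, the operator $H_2$ is defined whenever \eqref{eq:H} holds.

\begin{lemma}\label{lem:red}
Let $\lambda\notin\Sigma_p$ and $(H_p-\lambda)^nu=0$. Then $u\in\dom(H_2)$ and $H_2u=H_pu$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By the induction hypothesis and (a), the function $w:=(H_p-\lambda)u$ lies in $L_2\cap L_\infty$.

Suppose that $u\in L_q$ for some $q$ with $2\le q\le\max(2,p)$. By (a) this is true for $q=\max(2,p)$. Define $\tilde q\in[2,q]$ by
\[
1/\tilde q=\min(1/2,\ 1/q+1/r).
\]
As $u\in L_q\cap L_\infty$ and $1/r\le1/\tilde q\le1/q+1/r$, H\"older's inequality gives $Vu\in L_{\tilde q}$. Moreover $\lambda\notin\Sigma_{\tilde q}$, because $\gamma_{\tilde q}\le\gamma_p$. Hence, by (b),
\[
u=(-\Delta_p-\lambda)^{-1}(w-Vu)=(-\Delta_{\tilde q}-\lambda)^{-1}(w-Vu)\in\dom(-\Delta_{\tilde q}).
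\]
We may therefore repeat the step with $\tilde q$ in place of $q$. After finitely many steps $\tilde q=2$, and the last formula is the assertion.
\end{proof}

\section{Two estimates}\label{sec:est}

\subsection{Orthonormal functions}

\begin{lemma}\label{lem:kin}
Let $u_1,\dots,u_N\in\dom(A)$ be orthonormal in $L_2$, and put $\rho=\sum_j|u_j|^2$ and $T=\sum_j\langle Au_j,u_j\rangle$. Then
\[
\int\rho^{1+1/m}\,d\mu\le4T\qquad\text{for }1\le m\le3/2.
\]
\end{lemma}

\begin{proof}
Let $P_s=1_{[0,s]}(A)$. By Bessel's inequality, (c) and $\tanh\xi\le\min(1,\xi)$,
\[
\sum_j|P_su_j(x)|^2\le\nu([0,s])\le\min\Big(\frac s{4\pi},\frac{s^{3/2}}6\Big)\le\frac{s^m}4.
\]
On the set where $\rho\ge s^m$, the triangle inequality in $\mc^N$ thus gives $\sum_j|(1-P_s)u_j|^2\ge\rho/4$. By the spectral theorem,
\[
T=\int_0^\infty\sum_j\|(1-P_s)u_j\|_2^2\,ds\ge\frac14\int_0^\infty\int_{\{\rho\ge s^m\}}\rho\,d\mu\,ds=\frac14\int\rho^{1+1/m}\,d\mu.\qedhere
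\]
\end{proof}

\subsection{Small potentials}

\begin{lemma}\label{lem:small}
If $H_2$ has an eigenvalue $\lambda\notin[1/4,\infty)$, then $v\ge c$, where $c>0$ depends only on $r$.
\end{lemma}

\begin{proof}
Insert $\cosh(d+h)-\cosh d\ge\sinh d\,\sinh h$ into \eqref{eq:green}. This gives $|G_\lambda|\le CK$ with an absolute constant $C$, where $K(x,x'):=(\sinh d(x,x'))^{-1/2}$.

Put $\omega(x,x'):=(t'/t)^{1/(2r')}$ and $J:=\|K(x,\cdot)\omega(x,\cdot)\|_{r'}$. The isometries $x\mapsto ax+b$ ($a>0$, $b\in\mr$) preserve $\omega$ and act transitively, so $J$ does not depend on $x$. Since $\sinh d(i,x)=|x^2+1|/(2t)$, we have
\[
J^{r'}=2^{r'/2}\int_0^\infty\!\!\int_\mr t^{(r'-3)/2}\,|x^2+1|^{-r'/2}\,dy\,dt.
\]
This is finite because $1<r'\le2$. Indeed, the singularities at $t=0$ and at $x=i$ are integrable, and for large $|x|$ the integrand is comparable to a homogeneous function of degree $-(r'+3)/2<-2$.

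Now let $u$ be an eigenfunction and $w:=|V||u|^2$. Then $u=-(-\Delta_2-\lambda)^{-1}Vu$ and $0<\int w\,d\mu<\infty$. As $\omega(x,x')\omega(x',x)=1$,
\[
2|Vu|(x)\,|Vu|(x')\le\omega(x,x')\,w(x)|V(x')|+\omega(x',x)\,w(x')|V(x)|.
\]
Using the symmetry of $K$ and then H\"older's inequality in $x'$, we obtain
\begin{align*}
\int w\,d\mu&\le C\iint K(x,x')\,|Vu|(x)\,|Vu|(x')\,d\mu(x')\,d\mu(x)\\
&\le C\int w(x)\int K(x,x')\,\omega(x,x')\,|V(x')|\,d\mu(x')\,d\mu(x)\le CJv\int w\,d\mu.
\end{align*}
Hence $v\ge1/(CJ)$.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:ind}

Write $\lambda=1/4-z^2$ with $\Re z>0$, and let $\delta=\delta(\lambda)$. If $\Re z^2\ge0$, then $\delta=|z|^2$. Otherwise $\delta=2|\Im z|\Re z$. In both cases
\begin{equation}\label{eq:dist}
|z|\Re z\le\delta\le2|z|\Re z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $u$ be an eigenfunction and $f=Vu$, so that $u=-(A+z^2)^{-1}f$ and $f\ne0$. Then $\|u\|_2\le\|f\|_2/\delta$. By (c), also $\|u\|_\infty^2\le I\|f\|_2^2$, where $I:=\int|s+z^2|^{-2}\,d\nu(s)$. Inserting both bounds into H\"older's inequality $\|f\|_2\le v\|u\|_2^{1-2/r}\|u\|_\infty^{2/r}$ yields $\delta^{r-2}\le Iv^r$.

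To estimate $I$, note that
\[
\int_0^\infty\frac{ds}{|s+z^2|^2}\le\frac\pi\delta,\qquad
\int_0^\infty\frac{\sqrt s\,ds}{|s+z^2|^2}=\frac\pi{2\Re z}\le\frac{\pi|z|}\delta.
\]
The concave function $\tanh(\pi\xi)$, $\xi\ge0$, lies below its tangent $c_1+c_2\xi$ at $\xi=|z|$, and $c_1,c_2\ge0$. Therefore $I\le(c_1+c_2|z|)/(4\delta)$, and so
\[
\delta^{r-1}\le\tfrac14\tanh(\pi|z|)\,v^r.
\]
Finally, $\tanh(\pi\xi)(1+1/(2\xi))$ is at most $7/3$ for $\xi\ge3/8$, and at most $\tanh(3\pi/8)+\pi/2<2.4$ for $0<\xi\le3/8$. Since $2.4/4<2^{3/2}C_0=0.610\ldots$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Here $a:=\Re z>\gamma_p$. The left-hand side is an increasing function of $\dist(\lambda,\Sigma_p)/|z|$, because $2r\gamma_p+1\le r-1$. This quotient is at most $\delta/|z|\le2a$. Using $(1+1/(16a))^{2r\gamma_p}\le e^{r/8}$, then $a\le|z|$ and \eqref{eq:dist}, we can bound the left-hand side by
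\[
2^{2r-2}e^{r/8}\,a^{2r-3}\big(a+\tfrac12\big)\le2^{2r-2}e^{r/8}\,\delta^{r-1}\Big(1+\frac1{2|z|}\Big).
\]
By Lemma \ref{lem:red}, $\lambda$ is an eigenvalue of $H_2$. It remains to apply Theorem \ref{thm:1} and to note that $2^{3/2}e^{r/8}\le8^{2r-2}$.
\end{proof}

\section{A general Lieb--Thirring estimate}\label{sec:count}

In this section $p$ is arbitrary and $m$ is any number with
\[
1\le m\le\min(3/2,\ r-1).
\]
The following count is the core of the proof.

\begin{prop}\label{prop:count}
For $0<\delta\le s$,
\[
N(s,\delta):=\#\{j: e_j\le s,\ \delta_j\ge\delta\}\le9^{r-1}v^r\,s^m\delta^{-r}.
\]
\end{prop}

\begin{proof}
Take any $N\ge1$ of the eigenvalues being counted and call them $\lambda_1,\dots,\lambda_N$. Suitable root vectors span an $N$-dimensional invariant subspace on which $H_p$ has exactly these eigenvalues. By Lemma \ref{lem:red} this subspace lies in $\dom(H_2)$, and $H_p=H_2$ on it. By Schur's theorem it has an $L_2$-orthonormal basis $u_1,\dots,u_N$ in which $H_2$ is triangular, so that
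\[
\lambda_j-\tfrac14=\langle Au_j,u_j\rangle+\int V|u_j|^2\,d\mu.
\]
The first term on the right is nonnegative. Hence
\[
\delta\le\int|V||u_j|^2\,d\mu,\qquad \langle Au_j,u_j\rangle\le s+\int|V||u_j|^2\,d\mu.
\]
Let $\rho$ and $T$ be as in Lemma \ref{lem:kin} and put $M:=\int|V|\rho\,d\mu$, which is finite by (a). Summing over $j$ gives
\begin{equation}\label{eq:NT}
N\le M/\delta,\qquad T\le Ns+M\le2sM/\delta.
\end{equation}

Since $\theta:=m/(r-1)\le1$, we have
\[
\rho^{r'-1}=s^\theta(\rho^{1/m}/s)^\theta\le s^\theta(1+\rho^{1/m}/s).
\]
Multiply by $\rho$ and integrate. Lemma \ref{lem:kin} and \eqref{eq:NT} yield
\[
\int\rho^{r'}\,d\mu\le s^\theta(N+4T/s)\le9s^\theta M/\delta.
\]
By H\"older's inequality,
\[
M^r\le v^r\Big(\int\rho^{r'}\,d\mu\Big)^{r-1}\le9^{r-1}v^rs^m(M/\delta)^{r-1}.
\]
Dividing by $M^{r-1}\delta$ and using $N\le M/\delta$ completes the proof.
\end{proof}

\begin{cor}\label{cor:sum}
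Let $q>r$, $\beta\ge0$ and $\kappa:=m+q-r-\beta$. There is $C=C(m,q,r,\beta)$ such that for all $s>0$
\[
\sum_{e_j\le s}\frac{\delta_j^q}{e_j^\beta}\le Cv^rs^\kappa\quad\text{if }\kappa>0,\qquad
\sum_{e_j>s}\frac{\delta_j^q}{e_j^\beta}\le Cv^rs^\kappa\quad\text{if }\kappa<0.
\]
\end{cor}

\begin{proof}
Since $0<\delta_j\le e_j$ and $q>r$, Proposition \ref{prop:count} gives
\[
\sum_{s/2<e_j\le s}\frac{\delta_j^q}{e_j^\beta}\le\Big(\frac2s\Big)^{\beta}\int_0^sq\,\delta^{q-1}N(s,\delta)\,d\delta\le Cv^rs^\kappa.
\]
Replace $s$ by $2^ns$. Then sum over $n\le0$ if $\kappa>0$, and over $n\ge1$ if $\kappa<0$.
\end{proof}

\section{Proof of Theorems \ref{thm:3} and \ref{thm:4}}\label{sec:LT}

\subsection{Proof of Theorem \ref{thm:3}}
We may assume that there is an eigenvalue. By Lemma \ref{lem:small}, $R$ is then bounded below by a positive constant depending only on $r$. Apply Corollary \ref{cor:sum} with $s=R$, $q=r+\tau$ and $m=\min(3/2,r-1)$. Then $\kappa=m+\tau-\beta$, and in each case $\kappa$ has the required sign:
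\begin{itemize}
\item[(ia)] $\beta=(r+\tau)/2$ and $\kappa\ge\tau/2>0$, since $m\ge r/2$ for $2\le r\le3$;
\item[(ib)] $\beta=3/2$ and $\kappa=\min(\tau,\ r+\tau-5/2)>0$, since $r+\tau>3$;
\item[(ii)] $\beta=(3+3\tau)/2$ and $\kappa\le-\tau/2<0$.
\end{itemize}
As $m\le3/2$ and $R$ is bounded below, each of the three sums is at most
\[
Cv^rR^{m+\tau-\beta}\le C'v^rR^{3/2+\tau-\beta}=C''v^{\frac r{2r-3}(2r+2\tau-2\beta)}.
\]
For the three values of $\beta$ these are the asserted bounds. \qed

\subsection{Proof of Theorem \ref{thm:4}}
Write $\gamma=\gamma_p$. From $0<2\gamma=1-2/\max(p,p')\le1-2/r$ we get $r\le k<2r-2$. By \eqref{eq:sigma} we have $\dist(\lambda_j,\Sigma_p)\le\delta_j$ and $e_j>\gamma^2$. Since also $|b_j^2-e_j|\le\gamma^2$, it follows that
\begin{equation}\label{eq:be}
e_j^{1/2}\le b_j+\gamma\le3e_j^{1/2}.
\end{equation}
Put $s:=(\eta+\gamma)^2\ge\gamma^2$. We apply Corollary \ref{cor:sum} with $m=1$ and $q=k+\tau>r$.

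(i) If $b_j\le\eta$, then $e_j\le s$ by \eqref{eq:be}. For $\beta=0$ we have
\[
0<\kappa=1+k+\tau-r\le(k+1+2\tau)/2.
\]
So the sum is at most $Cv^rs^\kappa\le C'v^rs^{(k+1+2\tau)/2}$.

(ii) If $b_j>\eta$, then $e_j>s/9$ and $b_j+2\gamma\ge e_j^{1/2}$ by \eqref{eq:be}. For $\beta=(k+1+3\tau)/2$ we have
\[
\kappa=(k+1)/2-r-\tau/2\le-\tau/2.
\]
So the sum is at most $Cv^rs^\kappa\le C'v^rs^{-\tau/2}$.

Both claims follow, because $s^{1/2}$ and $v^{r/(k-1)}+\gamma$ differ by at most the factor $2^{r/(k-1)}$. \qed

\subsection{Proof of Corollary \ref{cor:finite}}
By \eqref{eq:sigma} and \eqref{eq:dist}, $e_j>\gamma_p^2$ and $\delta_j>\gamma_pe_j^{1/2}$. Since $r>2$, we can apply Corollary \ref{cor:sum} with $m=1$, $q=3r/2-1>r$ and $\beta=q/2$, for which $\kappa=1+q/2-r<0$. The number of eigenvalues is therefore at most
\[
\gamma_p^{-q}\sum_{e_j>\gamma_p^2}\frac{\delta_j^q}{e_j^{q/2}}\le C(r)\,\gamma_p^{2\kappa-q}v^r=C(r)\,\gamma_p^{2-2r}v^r.
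\]
This proves the corollary. \qed

\end{document}
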